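\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Nonlinear breathing and resonances of large quantum droplets in three-dimensional Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radial oscillations of a three-dimensional quantum droplet are studied by an asymptotic expansion in its inverse radius $1/R\propto N^{-1/3}$, without a trial function. The radial modes of a large droplet are nearly commensurate and exchange energy resonantly, so the breathing mode is not a single oscillator. Amplitude equations for all the modes are derived with closed-form coefficients, and their small stationary solutions are constructed by a convergent iteration. The nonlinear frequency shift is found to grow as $N^{1/3}$, whereas the super-Gaussian variational approximation gives a constant. The amplitude and period of the beating under resonant modulation of the couplings are obtained. The ratio at which modulations of the mean-field and Lee-Huang-Yang terms compensate each other is calculated through order $R^{-2}$. It depends on the frequency and reproduces the value reported earlier for $N=4000$. For larger droplets its deviation from unity has the sign opposite to the variational one.
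\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Bose-Bose mixture with a weak net attraction can avoid collapse, because the Lee-Huang-Yang (LHY) energy~\cite{LHY} grows faster with the density than the mean-field energy. Petrov predicted that the two terms balance in a self-bound quantum droplet (QD)~\cite{Petrov2015}, and such droplets were produced in potassium mixtures~\cite{Cabrera2018,Semeghini2018}. At large norm $N$ a QD has a uniform interior and a thin surface. Its simplest collective motion is radial breathing.

The linear oscillations are well understood. The Bogoliubov spectrum was computed in Refs.~\cite{Petrov2015,Hu2020}, and the damping of breathing by particle emission was simulated in Ref.~\cite{Ferioli2020}. Recently, the normal modes of large droplets were obtained from an effective thin-wall theory~\cite{Mitsuhashi2026}, and two-dimensional flat-top solitons were described as acoustic cavities~\cite{Alotaibi2026}.

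Finite and driven oscillations have been treated analytically by the variational approximation (VA). In Ref.~\cite{Otajonov2022}, a super-Gaussian trial function reduces a 3D QD to one anharmonic oscillator. This model gives the breathing frequency and a resonance with beating under periodic modulation of the couplings. It also predicts that the two modulations cancel at a certain ratio of their amplitudes, for every frequency. Similar approximations were later applied to quasi-1D droplets~\cite{Quasi1D} and to the bulk modulus in 3D~\cite{Bulk}. The error of the VA is not controlled by a small parameter.

The purpose of this paper is to obtain the nonlinear and driven dynamics in the flat-top regime from a systematic expansion in $1/R$, where $R$ is the droplet radius. The key fact is that the radial sound frequencies of a free sphere are integer multiples of the lowest one. Every harmonic of the breathing mode is therefore close to another mode. Our main results are the amplitude equations~(\ref{amp}), the frequency shift~(\ref{shift}), the compensation law~(\ref{chi}) and the beating law~(\ref{beat}). To our knowledge they have not been obtained before.

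The method comes from nonlinear acoustics. Chester showed that the commensurate spectrum of a closed tube makes its resonance a many-mode problem~\cite{Chester1964}. Resonant spherical waves were considered in Refs.~\cite{Chester1991,Galiev1999}; in a rigid sphere the spectrum is not commensurate. We use matched asymptotic expansions and multiple time scales. These are formal methods, and we do not prove convergence to solutions of the Gross-Pitaevskii equation (GPE). No simulations are reported.

The paper is arranged as follows. Section~\ref{sec:model} derives the amplitude equations and describes free breathing. Section~\ref{sec:modulation} treats periodic modulations. Section~\ref{sec:estimates} evaluates the surface constants and gives estimates, and Sec.~\ref{sec:conc} concludes.

\section{The model and asymptotic approximation}
\label{sec:model}

As in Ref.~\cite{Otajonov2022}, we consider spherically symmetric solutions of
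\begin{equation}
i\psi_t+\tfrac12\nabla^2\psi+\alpha|\psi|^2\psi-\beta|\psi|^3\psi=0 .
\label{gpe}
\end{equation}
The unmodulated couplings are scaled to $(\alpha_0,\beta_0)=(3,5/2)$, so the saturation density is one. Let $\phi=|\psi|$, $n=\phi^2$, and let $u$ be the radial derivative of the phase. Equation~(\ref{gpe}) gives
\begin{align}
&n_t+r^{-2}(r^2nu)_r=0, \label{cont}\\
&(nu)_t+\left(P+nu^2+\phi_r^2-\tfrac14\nabla^2n\right)_r+\frac2r\left(nu^2+\phi_r^2\right)=0, \label{mom}
\end{align}
where $P=-\alpha n^2/2+3\beta n^{5/2}/5$ is the pressure. At $n=1$, the sound speed and the acoustic nonlinearity parameter are
\begin{equation}
c^2=\frac{dP}{dn}=\frac34,\qquad \mathcal G=1+\frac nc\frac{dc}{dn}=\frac{11}{4}.
\end{equation}

A flat surface obeys $\phi_x=-\phi(1-\phi)\sqrt{1+2\phi}$, with $x$ pointing outward. We need its tension $\sigma$, its Tolman length $\ell$, and the second moment $D$ of its density gradient:
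\begin{equation}
\sigma=\int\phi_x^2\,dx,\qquad \ell=x_e-x_s,\qquad D=-\int(x-x_e)^2n_x\,dx .
\end{equation}
Here $x_e=-\int xn_x\,dx$ and $x_s=\sigma^{-1}\int x\phi_x^2\,dx$. In Sec.~\ref{sec:estimates} we find
\begin{equation}
\sigma=\frac{3(1+\sqrt3)}{35}\simeq0.2342,\qquad \sigma\ell=\frac{3\ln3-8}{35}\simeq-0.1344,\qquad D\simeq0.981 .
\label{const}
\end{equation}
For other couplings the amplitude scales as $\alpha/\beta$ and the length as $\beta/\alpha^{3/2}$. Hence
\begin{equation}
\sigma\propto\alpha^{7/2}\beta^{-3},\qquad \sigma\ell\propto\alpha^2\beta^{-2},\qquad D\propto\alpha^{-1}.
\label{scal}
\end{equation}

We first replace the surface layer by boundary conditions. Consider motions with a time scale of order $R$ and a surface displacement at most of order one. Then $u$ and the variation of the interior density are $O(1/R)$, and the layer follows the motion adiabatically. Let $\tilde n,\tilde u$ be the slowly varying interior solution, continued smoothly through the layer. We define the radius $\mathcal R(t)$ by $4\pi\int_0^{\mathcal R}\tilde n r^2dr=N$. Conservation of $N$ gives
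\begin{equation}
\dot{\mathcal R}=\tilde u(\mathcal R,t).
\label{kin}
\end{equation}
In equilibrium $\mathcal R=R$ and $\tilde n=n_s$, so $N=4\pi n_sR^3/3$.

For any quantity $f$, let $\langle f\rangle=\int[f-\tilde f\,\Theta(\mathcal R-r)]\,dr$ denote its surface excess, where $\Theta$ is the step function. We integrate Eq.~(\ref{mom}) from an interior point to infinity and subtract the same integral for the interior solution, taken up to $\mathcal R$. Using Eq.~(\ref{kin}), we get
\begin{equation}
P(\tilde n)\big|_{\mathcal R}=2\left\langle\frac{\phi_r^2}{r}\right\rangle+\frac{d}{dt}\langle nu\rangle
+2\left\langle\frac{nu^2}{r}\right\rangle+\left(\tfrac14\nabla^2\tilde n-\tilde\phi_r^2\right)\Big|_{\mathcal R}.
\label{balance}
\end{equation}
The last two terms are $O(R^{-3})$.

For the first term, put $x=r-\mathcal R$ and $T(x)=\int_x^\infty\phi_x^2\,dx$. To first order in the curvature, the first integral of the stationary GPE is
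\begin{equation}
\phi_x^2=\phi^2(1-\phi)^2(1+2\phi)+\frac{4}{\mathcal R}\,(T-\sigma n).
\end{equation}
Thus $\int\phi_x^2\,dx=\int|\phi_x|\,d\phi$ changes by $(2/\mathcal R)\int(T-\sigma n)\,dx=-2\sigma\ell/\mathcal R$. Expanding $1/r$ adds $2\sigma\ell/\mathcal R^2$ to the pressure. The first term is therefore $2\sigma/\mathcal R-2\sigma\ell/\mathcal R^2$, which is Tolman's formula~\cite{Tolman1949}.

For the second term, note that the excess density and current satisfy Eq.~(\ref{cont}), and that $\langle r^2n\rangle=0$ by the definition of $\mathcal R$. It follows that
\begin{equation}
\langle nu\rangle=-\frac{d}{dt}\langle rn\rangle=\frac{d}{dt}\left\langle\frac{r}{\mathcal R}(r-\mathcal R)\,n\right\rangle
=\frac{d}{dt}\left[\frac D2+O(R^{-1})\right].
\end{equation}
The dynamic boundary condition becomes
\begin{equation}
P(\tilde n)\big|_{\mathcal R}=\frac{2\sigma}{\mathcal R}-\frac{2\sigma\ell}{\mathcal R^2}+\frac12\ddot D+O(R^{-3}),
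\label{bc}
\end{equation}
where $\sigma$, $\ell$ and $D$ are taken at the instantaneous couplings.

We now turn to the interior. Put $y=r/R$, $\tau=ct/R$ and $\mathcal R=R(1+\eta)$, with $c$ evaluated at $n_s$, and write $\tilde u=c\,\Phi_y$. In units of $c^2$, the change of the local chemical potential is $h=-\Phi_\tau-\Phi_y^2/2$. Without quantum pressure, the continuity equation reads
\begin{equation}
h_\tau+\Phi_yh_y+[1+2(\mathcal G-1)h]\nabla^2\Phi=0
\end{equation}
to second order. Eliminating $h$ and adding the linear quantum pressure gives Kuznetsov's equation~\cite{Kuznetsov1971} with Bogoliubov dispersion,
\begin{equation}
\Phi_{\tau\tau}-\nabla^2\Phi+2\gamma\nabla^4\Phi=-\partial_\tau\left[\Phi_y^2+(\mathcal G-1)\Phi_\tau^2\right],
\qquad \gamma=\frac{1}{8c^2R^2}.
\label{wave}
\end{equation}
Equation~(\ref{bc}) gives $h=-\kappa\eta+p$ at $y=1+\eta$, where
\begin{equation}
\kappa=\frac{2\sigma}{c^2R}\simeq\frac{0.6245}{R},
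\end{equation}
and $p(\tau)$ is the forcing due to the modulation, found in Sec.~\ref{sec:modulation}. Expanding about $y=1$ and using Eq.~(\ref{kin}), we obtain
\begin{equation}
\Phi_\tau\big|_{y=1}=\kappa\eta-p-\eta\eta_{\tau\tau}-\tfrac12\eta_\tau^2 .
\label{bc2}
\end{equation}
We take $\eta=O(R^{-1})$ and $p=O(R^{-2})$, so that all terms on the right are of the same order. The $\gamma$ term in Eq.~(\ref{wave}) is formally of higher order. We keep it because it grows fastest with the mode number and has a large numerical coefficient.

At first order $\Phi$ vanishes at $y=1$, and
\begin{equation}
\eta=\sum_{k\ne0}\eta_ke^{iq_k\tau},\qquad
\Phi^{(1)}=\sum_{k\ne0}i(-1)^k\eta_ke^{iq_k\tau}\,\frac{\sin q_ky}{y},\qquad q_k=k\pi .
\label{first}
\end{equation}
The amplitudes $\eta_k=\eta_{-k}^*$ vary slowly. Since $q_l+q_m=q_{l+m}$, every quadratic interaction with $l+m\neq0$ is resonant.

At second order we use the substitution of Ref.~\cite{Aanonsen1984}. A first-order wave satisfies $(\partial_\tau^2-\nabla^2)\Phi^2=2\Phi_\tau^2-2\Phi_y^2$. Hence $\Phi-\Phi\Phi_\tau$ obeys Eq.~(\ref{wave}) with the right side $-\mathcal G\,\partial_\tau\Phi_\tau^2$. Its boundary value is unchanged at this order, because $\Phi^{(1)}=0$ at $y=1$. Let $w_k(y)/y$ be the $k$th harmonic of its second-order part. Then $w_k(0)=0$ and
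\begin{equation}
-w_k''-q_k^2w_k+(-1)^k\left(-2q_k\frac{d\eta_k}{d\tau}+2i\gamma q_k^4\eta_k\right)\sin q_ky
=-i\mathcal Gq_k\,y\,(\Phi_\tau^2)_k ,
\label{second}
\end{equation}
where
\begin{equation*}
(\Phi_\tau^2)_k=(-1)^k\sum_{l+m=k}q_lq_m\eta_l\eta_m\frac{\sin q_ly\,\sin q_my}{y^2}.
\end{equation*}
Equation~(\ref{bc2}) becomes
\begin{equation}
iq_kw_k(1)=\kappa\eta_k-p_k+\frac12\sum_{l+m=k}(q_l^2+q_lq_m+q_m^2)\,\eta_l\eta_m ,
\end{equation}
where $p_k$ is the slowly varying coefficient of $e^{iq_k\tau}$ in $p$.

We multiply Eq.~(\ref{second}) by $\sin q_ky$ and integrate over $0<y<1$. Its first two terms give $(-1)^kq_kw_k(1)$. For $l+m=k$ we also have
\begin{align}
\int_0^1\sin q_ly\,\sin q_my\,\sin q_ky\,\frac{dy}{y}&=\frac14\left[\mathrm{Si}(2q_l)+\mathrm{Si}(2q_m)-\mathrm{Si}(2q_k)\right],\\
q_l^2+q_lq_m+q_m^2&=q_kq_lq_m\left(q_l^{-1}+q_m^{-1}-q_k^{-1}\right),
\end{align}
where Si is the sine integral. The bulk and surface nonlinearities therefore combine, and we arrive at
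\begin{equation}
iq_k\frac{d\eta_k}{d\tau}=(\kappa-\gamma q_k^4)\,\eta_k-p_k-\sum_{l+m=k}q_kq_lq_m\,(g_l+g_m-g_k)\,\eta_l\eta_m ,
\label{amp}
\end{equation}
\begin{equation}
g_k=\frac{11}{16}\,\mathrm{Si}(2\pi k)-\frac{1}{2\pi k}.
\label{g}
\end{equation}
These equations replace the variational equation for the width. They describe the droplet over a number of periods of order $R$, with relative corrections of order $1/R$. The coupling is symmetric in $(l,m,-k)$. Consequently the wave energy, proportional to $\sum q_k^2|\eta_k|^2$, is conserved when $p=0$, which checks the calculation.

For the surface velocity $v(s,\tau)=\sum iq_k\eta_k(\tau)e^{iq_ks}$, Eqs.~(\ref{amp}) take the form
\begin{equation}
v_\tau=\partial_s\left[2v\,\hat Gv-\hat G(v^2)\right]+\kappa\,\partial_s^{-1}v-\gamma v_{sss}-p ,
\end{equation}
where $\hat G$ multiplies the $k$th harmonic by $-ig_k$. This is a nonlocal Burgers equation of the type known for surface waves~\cite{Hunter1989}, with the dispersion of the Ostrovsky equation~\cite{Ostrovsky1978}.

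The linear part of Eqs.~(\ref{amp}) gives the frequencies $\Omega_k=(c/R)(q_k-\kappa/q_k+\gamma q_k^3)$. The second harmonic of the breathing mode misses the second mode only by
\begin{equation}
\Delta\equiv\frac{\Omega_2-2\Omega_1}{2\Omega_1}\simeq\frac{3\kappa}{4\pi^2}+3\pi^2\gamma\simeq\frac{0.0475}{R}+\frac{4.93}{R^2}.
\label{Delta}
\end{equation}
The terms of Eq.~(\ref{bc}) that we have dropped do not change the second coefficient appreciably. At this order they are proportional to $\eta$ or to $\eta_{\tau\tau}$. The former correct $\kappa$ by a relative amount $O(1/R)$, and the latter multiply all $\Omega_k$ by a common factor.

To study oscillations at a frequency $\omega=(\pi c/R)(1-\lambda)$, put $\eta_k=-B_ke^{-i\lambda q_k\tau}/|q_k|$. For a sinusoidal drive at this frequency and $k>0$, Eqs.~(\ref{amp}) become
\begin{equation}
\frac{i}{q_k}\frac{dB_k}{d\tau}=-d_kB_k+\sum_{l+m=k}W_{lm}B_lB_m+F\delta_{k1},
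\qquad d_k=\lambda-\frac{\kappa}{q_k^2}+\gamma q_k^2 .
\label{B}
\end{equation}
Here $W_{lm}=|g_l+g_m-g_{l+m}|$ and $|F|=|p_1|/\pi$, and the time origin is chosen to make $F$ real. To fix the signs we used that $g_k$ is odd in $k$ and increases from $g_1\simeq0.8158$ to $g_\infty=11\pi/32\simeq1.0799$. Thus
\begin{equation}
0.55<g_l+g_m-g_{l+m}<g_\infty\qquad (l,m>0),
\end{equation}
and no triad decouples. The lowest couplings are $W_{11}\simeq0.6854$ and $W_{12}\simeq0.7715$. Note that $d_k$ increases with $k$, and that $d_2=d_1+\Delta$.

Stationary solutions of Eqs.~(\ref{B}) can be found without truncation. We show that for $d_2>0$ and $0<b\le d_2/8$ there is a solution with $B_1=b$ and all $B_k>0$, for a suitable $F$. Keep $B_{\pm1}=b$, start from $B_k=0$ for $k\ge2$, and iterate
\begin{equation}
B_k\to d_k^{-1}\sum_{l+m=k}W_{lm}B_lB_m\qquad(k\ge2).
\end{equation}
The iterates increase, since all coefficients are positive. Let $X=\sum_{k\ge2}B_k$ and $\nu=g_\infty b/d_2<0.135$. The products $B_lB_m$ with $l,m>0$ add up to at most $(b+X)^2$, and the others to at most $2bX+X^2$. If $X\le3\nu b$, the next value of $X$ is therefore at most
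\begin{equation}
\frac{g_\infty}{d_2}\left(b^2+4bX+2X^2\right)\le\nu b\,(1+12\nu+18\nu^2)<3\nu b .
\end{equation}
Hence the iteration converges. The same estimate holds for $e^{\zeta k}B_k$ with small $\zeta>0$, so the harmonics decay exponentially.

The first terms are
\begin{equation}
B_2=\frac{W_{11}b^2}{d_2}\left(1+\frac{4W_{12}^2b^2}{d_2d_3}+\dots\right),\qquad
B_3=\frac{2W_{12}\,bB_2}{d_3}+\dots
\end{equation}
The remaining equation, $k=1$, determines $F$ and gives the response curve
\begin{equation}
F=d_1b-2\sum_{m\ge1}W_{1m}B_mB_{m+1}
=d_1b-\frac{2W_{11}^2b^3}{d_2}\left(1+\frac{6W_{12}^2b^2}{d_2d_3}+\dots\right).
\label{response}
\end{equation}
All omitted terms in the brackets are positive.

Free breathing corresponds to $F=0$. Then $-d_1$ is the relative frequency shift, and $a=2b/\pi$ is the relative amplitude of the radius. For $a\ll\Delta$,
\begin{equation}
\frac{\delta\Omega}{\Omega_1}=-\frac{\pi^2W_{11}^2}{2\Delta}\,a^2\simeq-\frac{48.8\,R}{1+104/R}\,a^2,
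\qquad
\left|\frac{\eta_2}{\eta_1}\right|=\frac{\pi W_{11}}{4\Delta}\,a\simeq0.54\,\frac a\Delta .
\label{shift}
\end{equation}
Beyond this range, keeping only $m=1$ in the sum shows that every free solution with positive $B_k$ obeys $d_1(d_1+\Delta)\ge2W_{11}^2b^2$.

Let us compare with the VA. For $N\to\infty$, the effective potential of Ref.~\cite{Otajonov2022} tends to $U\propto\xi^{-9/2}-\tfrac32\xi^{-3}$, where $\xi$ is the width in units of its stationary value. At $\xi=1$ we have $U'''/U''=-21/2$ and $U''''/U''=395/4$. The standard formula for an anharmonic oscillator~\cite{LL} gives
\begin{equation}
\left(\frac{\delta\Omega}{\Omega}\right)_{\rm VA}=\left[\frac{U''''}{16U''}-\frac{5}{48}\left(\frac{U'''}{U''}\right)^2\right]a^2=-\frac{85}{16}\,a^2 .
\label{VA}
\end{equation}
This is smaller than Eq.~(\ref{shift}) by a factor that grows as $N^{1/3}$. The discrepancy arises because a uniformly dilated profile contains no second radial mode, whatever its shape. The single-mode picture fails altogether at $a\sim\Delta$, when the displacement of the surface is still smaller than its thickness.

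\section{Periodic variation of $\alpha(t)$ and $\beta(t)$}
\label{sec:modulation}

We use the modulation of Ref.~\cite{Otajonov2022},
\begin{equation}
\alpha=\alpha_0[1+\epsilon_1\sin\omega_mt],\qquad \beta=\beta_0[1+\epsilon_2\sin(\omega_mt+\theta)],
\end{equation}
with $\omega_m=O(1/R)$, and we first take $\theta=0$.

In the GPE the two modulations can never cancel completely. Indeed, if the density stays equal to the stationary one, Eq.~(\ref{cont}) gives $u=0$. The added potential $(-\epsilon_1\alpha_0n+\epsilon_2\beta_0n^{3/2})\sin\omega_mt$ must then be independent of $r$, which requires $\epsilon_1=\epsilon_2=0$. It is possible, however, to keep the interior at rest while only the thickness of the surface oscillates.

A uniform interior solves the GPE for any $\alpha(t)$ and $\beta(t)$. We therefore only have to satisfy Eq.~(\ref{bc}) with $\tilde n=n_s$ and $\mathcal R=R$. Its static part gives
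\begin{equation}
\tfrac32\left(n_s^{5/2}-n_s^2\right)=\frac{2\sigma}{R}-\frac{2\sigma\ell}{R^2},\qquad n_s=1+\frac{8\sigma}{3R}+O(R^{-2}).
\label{static}
\end{equation}
By Eq.~(\ref{scal}), its part linear in the modulation is
\begin{equation}
\tfrac32\left(\epsilon_2n_s^{5/2}-\epsilon_1n_s^2\right)=\frac{\sigma}{R}(7\epsilon_1-6\epsilon_2)-\frac{4\sigma\ell}{R^2}(\epsilon_1-\epsilon_2)+\frac12D\omega_m^2\epsilon_1 .
\label{linear}
\end{equation}
Using Eq.~(\ref{static}) and noting that $\epsilon_2-\epsilon_1=O(\epsilon_1/R)$, we rewrite this as
\begin{equation}
\frac32\left(1+\frac{32\sigma}{3R}\right)(\epsilon_2-\epsilon_1)=\left(-\frac\sigma R+\frac{2\sigma\ell}{R^2}+\frac12D\omega_m^2\right)\epsilon_1 .
\end{equation}
Thus no sound is excited when $\epsilon_2=\chi\epsilon_1$, where
\begin{align}
\chi&=1-\frac{2\sigma}{3R}+\frac{64\sigma^2+12\sigma\ell}{9R^2}+\frac{D}{3}\,\omega_m^2+O(R^{-3})\nonumber\\
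&\simeq1-\frac{0.156}{R}+\frac{0.211}{R^2}+0.327\,\omega_m^2 .
\label{chi}
\end{align}

This result can be checked by a different argument. A bound Bogoliubov mode with density variation $2\phi f$ decouples from the drive if and only if $\int(\epsilon_1\alpha_0\phi^3-\epsilon_2\beta_0\phi^4)f\,d^3r=0$. Since $\int\phi f\,d^3r=0$, the stationary GPE turns this into the exact relation
\begin{equation}
\frac{\epsilon_2}{\epsilon_1}=1+\frac{\delta K}{\delta E_{\rm LHY}} .
\label{exact}
\end{equation}
Here $\delta K$ and $\delta E_{\rm LHY}$ are the variations in this mode of $K=\frac12\int|\nabla\phi|^2d^3r$ and $E_{\rm LHY}=\int\phi^5d^3r$.

Let the mode have frequency $\Omega$ and displace the surface by $\delta R$. At fixed $N$, we have $\delta E_{\rm LHY}\simeq4\pi R^2(1-\frac52)\,\delta R$. The energy $K\simeq2\pi R^2\int\phi_x^2\,dx$ changes both with the area and with the surface profile. In the frame of the surface the atoms feel the inertial potential $-\Omega^2x\,\delta R$. It changes $\phi_x^2/2$ by $-\Omega^2\delta R\,(xn+\int_x^\infty n\,dx)$, and hence changes $\int\phi_x^2\,dx$ by $-D\Omega^2\delta R$. So
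\begin{equation}
\delta K\simeq2\pi R^2\left(\frac{2\sigma}{R}-D\Omega^2\right)\delta R ,
\end{equation}
and Eq.~(\ref{exact}) reproduces the $1/R$ and $\omega_m^2$ terms of Eq.~(\ref{chi}).

The VA amounts to evaluating Eq.~(\ref{exact}) for a uniform dilation. This gives $\chi_{\rm VA}=1+4K/(9E_{\rm LHY})$, which is independent of $\omega_m$ and exceeds one for all $N$. In Ref.~\cite{Otajonov2022} the value $1.02$ is quoted for $N=4000$, and it is reported to agree with simulations. For this norm $R\simeq9.65$. Equation~(\ref{chi}) gives $\chi\simeq1.016$ and $1.019$ at the numerical and variational resonance frequencies of that paper, $0.30$ and $0.315$. Our result thus agrees with the reported value.

For slow modulation of the same droplet, however, we obtain $\chi\simeq0.986$. At resonance, $\omega_m\simeq\pi c/R$, we have
\begin{equation}
\chi-1\simeq-\frac{0.156}{R}+\frac{2.63}{R^2},
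\end{equation}
which changes sign near $R\approx17$, that is, at $N\approx2\times10^4$. For larger droplets the variational correction has the wrong sign, and it drives the resonance more strongly than the plain choice $\epsilon_2=\epsilon_1$.

For general amplitudes and phase, the imbalance of Eq.~(\ref{linear}) is the forcing in Eq.~(\ref{bc2}). Up to a factor $1+O(1/R)$,
\begin{equation}
p=2\,\mathrm{Im}\left(\epsilon\,e^{i\omega_mt}\right),\qquad
\epsilon\equiv\chi\epsilon_1-\epsilon_2e^{i\theta},\qquad |F|=\frac{|\epsilon|}{\pi}.
\label{eps}
\end{equation}
Near compensation, $\epsilon_1$ and $\epsilon_2$ may be of order $1/R$ while $\epsilon=O(R^{-2})$. The sound speed is then modulated as well. For $\omega_m\simeq\Omega_1$ this produces terms with the profile $\sin q_ky$ and the frequency $q_{k\pm1}$. They are orthogonal to the resonant modes and do not enter Eqs.~(\ref{amp}).

Equations~(\ref{response}) and (\ref{eps}) give the stationary response. They also reveal a fine structure of the resonance. For a weak drive $B_1\simeq F/d_1$ and $B_2\simeq W_{11}F^2/(d_1^2d_2)$, and in general $B_k\propto F^k/d_k$. At $d_k=0$ all $d_j$ with $j<k$ are negative. Each contribution to $d_kB_k$ at order $F^k$ contains $2k-2$ of these denominators, so the contributions cannot cancel. The main resonance therefore has satellites at $\omega_m=\Omega_k/k$. The first lies above it by the fraction $\Delta$.

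Next, let the drive be switched on at $\omega_m=\Omega_1$, with the droplet initially at rest. If $|\epsilon|\ll\Delta^2$, the second mode follows the first, $B_2=W_{11}B_1^2/\Delta$, and
\begin{equation}
\frac i\pi\frac{dB_1}{d\tau}=\frac{2W_{11}^2}{\Delta}|B_1|^2B_1+F .
\end{equation}
The quantity $W_{11}^2|B_1|^4/\Delta+2F\,\mathrm{Re}B_1$ is conserved and equals zero. The largest amplitude is thus $b_*=(2|F|\Delta/W_{11}^2)^{1/3}$. The variable $I=|B_1|^2/b_*^2$ obeys
\begin{equation}
\left(\frac{dI}{d\tau}\right)^2=\left(\frac{2\pi F}{b_*}\right)^2(I-I^4).
\end{equation}
Since $\int_0^1(I-I^4)^{-1/2}dI=\frac13\mathrm B(\frac16,\frac12)\simeq2.429$, where B is the beta function, we find
\begin{equation}
a_{\max}\simeq0.705\,\left(|\epsilon|\Delta\right)^{1/3},\qquad
\frac{\Omega_1T_{\rm beat}}{2\pi}\simeq1.34\,\frac{\Delta^{1/3}}{|\epsilon|^{2/3}} .
\label{beat}
\end{equation}
For $N\to\infty$ both coefficients decrease as $N^{-1/9}$, while in the VA they tend to constants.

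For stronger drives, Eqs.~(\ref{B}) give a similarity law. They are invariant when $B_k$, $d_k$ and $1/\tau$ are multiplied by a common factor and $F$ by its square. Hence $a/\Delta$ depends only on $|\epsilon|/\Delta^2$, $\lambda/\Delta$, $\gamma/\kappa$ and $\tau\Delta$. For $|\epsilon|\gg\Delta^2$ at resonance, the linear terms are initially negligible. Energy then reaches the higher modes at $a\sim|\epsilon|^{1/2}$, after a number of periods of order $|\epsilon|^{-1/2}$. We have not solved the later evolution in this regime.

\section{Surface integrals and estimation of parameters}
\label{sec:estimates}

The constants in Eq.~(\ref{const}) are evaluated with the variable $z=\sqrt{1+2\phi}$, where $1<z<\sqrt3$. For the flat surface,
\begin{equation}
x=\ln\frac{z+1}{z-1}-\frac1{\sqrt3}\ln\frac{\sqrt3+z}{\sqrt3-z},\qquad dx=-\frac{4\,dz}{(z^2-1)(3-z^2)},
\end{equation}
\begin{equation}
n=\frac{(z^2-1)^2}{4},\qquad T=\frac{12-35z^3+28z^5-5z^7}{140}.
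\end{equation}
Setting $z=\sqrt3$ in $T$ gives the known tension~\cite{Petrov2015}.

Let $\Lambda=\ln(2+\sqrt3)$. For a function $f(z)$ that rises from 0 to 1, integration by parts gives
\begin{equation}
\int x\,df=\left(1-\frac1{\sqrt3}\right)\Lambda+2\int_1^{\sqrt3}\left(\frac{f}{z^2-1}-\frac{1-f}{3-z^2}\right)dz .
\end{equation}
The last term equals $1-\sqrt3$ for $f=n$, and $(2-3\ln3)/(35\sigma)$ for $f=T/\sigma$. Their difference is $\ell$, in the form given in Eq.~(\ref{const}). The Tolman length of this liquid was studied earlier in Ref.~\cite{Ancilotto2018}.

The second moment can be written as $D=2\int n(x)\int_{-\infty}^x[1-n(x')]\,dx'\,dx$. Therefore
\begin{align}
D&=2\int_1^{\sqrt3}\frac{z^2-1}{3-z^2}\left(\ln\frac{z+1}{z-1}-\Lambda+\sqrt3-z\right)dz\nonumber\\
&=2\left(\ln12-2\Lambda+\sqrt3-2\right)+\frac2{\sqrt3}\left[\frac{\pi^2}{6}-\mathrm{Li}_2(7-4\sqrt3)\right].
\end{align}
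The dilogarithm $\mathrm{Li}_2$ arises on substituting $(\sqrt3-z)/(\sqrt3+z)$ as the integration variable. The values of $g_k$ follow from $\mathrm{Si}(2\pi)=1.41815$, $\mathrm{Si}(4\pi)=1.49216$ and $\mathrm{Si}(6\pi)=1.51803$.

Table~\ref{tab} lists the mismatch and the frequency shift for three radii. The VA underestimates the shift by a factor of about 30 at $R=20$ and about 450 at $R=100$.

\begin{table}[htbp]
\caption{The mismatch $\Delta$ and the coefficient $C$ in $\delta\Omega/\Omega_1=-Ca^2$, from Eqs.~(\ref{Delta}), (\ref{shift}) and (\ref{VA}). Corrections of relative order $1/R$ are omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$R$ & $N$ & $\Delta$ & $C$ & $C_{\rm VA}$\\
\hline
20 & $3.5\times10^4$ & $1.5\times10^{-2}$ & $1.6\times10^2$ & 5.3\\
50 & $5.3\times10^5$ & $2.9\times10^{-3}$ & $7.9\times10^2$ & 5.3\\
100 & $4.2\times10^6$ & $9.7\times10^{-4}$ & $2.4\times10^3$ & 5.3\\
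\end{tabular}
\end{ruledtabular}
\end{table}

Equations~(\ref{amp}) require the excited harmonics to lie below the particle emission threshold, $k\Omega_1<|\mu|\simeq1/2$. For $k=2$ this means $N\gtrsim10^4$, so the simulations of Ref.~\cite{Otajonov2022} at $N=4000$ do not test the nonlinear results. The compensation law~(\ref{chi}) needs only the fundamental to be below the threshold.

With the $^{39}$K scales of Ref.~\cite{Otajonov2022}, $R=20$ corresponds to a radius of about $8~\mu$m, about $1.6\times10^7$ atoms and a breathing period of about 5~ms. Such a droplet is larger than those of Refs.~\cite{Cabrera2018,Semeghini2018}. Its breathing becomes a many-mode motion when the radius oscillates by about one percent. Three-body losses and nonspherical perturbations are not included in our analysis.

\section{Conclusions}
\label{sec:conc}

We have derived amplitude equations for the radial motion of a large 3D quantum droplet by an expansion in $1/R$. All radial modes are coupled resonantly, with coefficients given by the single function~(\ref{g}). As a result, the nonlinear frequency shift grows as $N^{1/3}$, the resonance has satellites at $\Omega_k/k$, and the beating follows Eq.~(\ref{beat}). None of these properties is contained in a one-oscillator variational model.

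We have also shown that the mean-field and LHY modulations cannot cancel completely, and we have found the ratio at which they leave the interior at rest. This ratio depends on the frequency. It agrees with the value reported at $N=4000$ and falls below one for larger droplets. A rigorous estimate of the remainder, and a direct comparison with the GPE at $N\gtrsim10^4$, remain open.

\end{document}
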